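\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ER}{Erd\H{o}s--R\'{e}nyi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\tTh}{\widetilde{\Theta}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\tr}{trace}

\title{Optimal Local Computation of Spanners in Random Graphs}
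\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local computation algorithms (LCAs) for spanners with $n+o(n)$ edges
in the random graph $G(n,p)$, where $np=n^\delta$ and $0<\delta<1$. Biswas et al.\
obtained stretch $2/\delta+5$ with $O(\min\{n^\delta,n^{1-\delta}\log n\})$
probes to unsorted adjacency lists. We show that the least possible stretch is
exactly $\lfloor1/\delta\rfloor+\lceil1/\delta\rceil+1$, and we attain it with
an LCA that makes $O(1)$ expected probes per query ($n^{o(1)}$ if $1/\delta$ is
an integer).

We then bound the probes of every query, rather than their expectation. With
$k=\lfloor1/\delta\rfloor$, the number of probes needed for stretch $2k+2$,
$2k+3$ and $2k+4$ is $\tTh(n^{1-k\delta})$, $\tTh(n^{(1-k\delta)/2})$ and
$\tTh(1)$, respectively. Finally, we find the size of the sparsest spanner of
every constant stretch up to logarithmic factors, and we give an LCA with
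asymptotically optimal stretch when $\log n\le np\le n^{o(1)}$.
\end{abstract}

\section{Introduction and Our Results}

A local computation algorithm~\cite{RTVX11,ARVX12} lets a user inspect a
solution to a problem on a large graph, one piece at a time, while reading very
little of the graph. The solutions we consider are spanners.

\begin{definition}
A spanning subgraph $H\subseteq G$ is an \textbf{$s$-spanner} if the endpoints
of every edge of $G$ are at distance at most $s$ in $H$. We call $s$ the
\textbf{stretch}.
\end{definition}

\begin{definition}
An \textbf{LCA} for spanners has probe access to $G$ and a read-only random
tape, and keeps no state between queries. Its answers to the queries ``is
$\{u,v\}\in H$?'' define a subgraph $H\subseteq G$. Its \textbf{probe
complexity} is the maximum over queries of the expected number of probes, where
the expectation is over the tape. It has \textbf{probe cap} $t\ge1$ if it makes
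at most $t$ probes on every query and every tape.
\end{definition}

On worst-case graphs, even a sparse connected subgraph requires
$\Omega(\sqrt n)$ probes~\cite{LRR20}; see~\cite{PRVY19,ACLP23} for worst-case
spanner LCAs. Biswas, Cao, Marcussen, Pyne, Rubinfeld, Shapira and
Tauber~\cite{BCM24} introduced \emph{average-case} LCAs, which need only succeed
with probability $1-1/n$ over a random input. For $G(n,p)$ with $np=n^\delta$,
they give access to a $(2/\delta+5)$-spanner with $n+o(n)$ edges. Their probe
complexity is $1$ if the adjacency lists are sorted, and
$O(\min\{n^\delta,n^{1-\delta}\log n\})$ otherwise. Peng and Wang~\cite{PW26}
later gave an LCA for an exact spanning tree of the same graph, with
$\tO(n^{(1-\delta)/2})$ probes. That result is incomparable to ours, since it
keeps only $n-1$ edges but states no stretch bound.

We determine how small the stretch can be, and how many probes each stretch
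costs. Except in statements that give another range for $d$, we fix
$\delta\in(0,1)$, draw $G$ from $G(n,p)$, and write
\[
d=np=n^\delta,\qquad k=\lfloor1/\delta\rfloor,\qquad R=n/d^k .
\]
Thus $1\le R\le n/d$ and $R\le d\cdot n^{-\Omega(1)}$. We call $\delta$
\textbf{critical} if $1/\delta$ is an integer, that is, if $R=1$. All our
algorithms work for arbitrarily ordered adjacency lists.

\subsection{Our Results: The Optimal Stretch}

Let $s^*=\lfloor1/\delta\rfloor+\lceil1/\delta\rceil+1$. This is $2k+1$ for
critical $\delta$ and $2k+2$ otherwise.

\begin{restatable}{theorem}{Main}\label{thm:main}
For every $\delta\in(0,1)$ the following hold.
\begin{enumerate}
\item[(a)] There is an LCA that whp gives access to an $s^*$-spanner of $G$ with
$n+o(n)$ edges. Its probe complexity is $O(1)$ if $\delta$ is not critical, and
$n^{o(1)}$ if it is.
\item[(b)] There is $\eps>0$ such that whp $G$ has no $(s^*-1)$-spanner with at
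most $(1+\eps)n$ edges.
\end{enumerate}
\end{restatable}

Part (b) makes no assumption on how the spanner is computed.

\subsection{Our Results: Stretch Versus Probes}

Probe complexity, which is the measure defined in~\cite{BCM24}, allows a few
queries to be expensive. The probe cap does not. Under this stricter measure
there is a tradeoff with three steps.

\begin{restatable}{theorem}{Tradeoff}\label{thm:cap}
For every $\delta\in(0,1)$ the following hold.
\begin{enumerate}
\item[(a)] There are LCAs of probe complexity $O(1)$ that whp give access to
spanners with $n+o(n)$ edges and stretch $2k+2$, $2k+3$ and $2k+4$. Their probe
caps are $\tO(R)$, $\tO(\sqrt R)$ and $O(\log^4n)$, respectively.
\item[(b)] Let the adjacency lists be in independent, uniformly random order,
and let $1\le\lambda=o(\log n)$. Suppose that an LCA with probe cap $t$ gives
access, with probability at least $1/2$, to an $s$-spanner with at most
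$\lambda n$ edges. Then
\[
t\ \ge\ e^{-O(\lambda)}\cdot
\begin{cases}
\tOm(R)&\text{if }s=2k+2,\\
\tOm(\sqrt R)&\text{if }s=2k+3,\\
\tOm(\sqrt d)&\text{if $s=2k+1$ and $\delta$ is critical.}
\end{cases}
\]
\end{enumerate}
\end{restatable}

Since $2k+4<2/\delta+5$, a polylogarithmic cap already suffices to improve the
stretch of~\cite{BCM24}. For example, at $\delta=1/2$ they obtain stretch $9$
with $O(\sqrt n)$ probes. We obtain stretch $6$ with a polylogarithmic cap, and
the optimal stretch $5$ with $n^{o(1)}$ expected probes.

One case of the tradeoff remains open, namely stretch $2k+1$ at critical
$\delta$. There we show only that the least cap lies between $\tOm(\sqrt d)$ and
$O(d)$, and we do not know whether probe complexity $O(1)$ is possible.

\subsection{Our Results: Other Sizes and Densities}

Our methods also give the tradeoff between size and stretch.

\begin{restatable}{theorem}{Size}\label{thm:size}
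Fix an integer $s\ge2$ and let
$\lambda_s=\min\bigl\{d,\max\{1,(n/d^{\lfloor s/2\rfloor})^{1/\lceil s/2\rceil}\}\bigr\}$.
Whp every $s$-spanner of $G$ has $\tOm(\lambda_sn)$ edges. For any function
$g(n)\to\infty$, an LCA with probe cap $1$ whp gives access to an $s$-spanner
with $O(g\lambda_sn\log n)$ edges.
\end{restatable}

As $\lambda_{2k+2}=1$, the assumption $\lambda=o(\log n)$ in
Theorem~\ref{thm:cap} cannot be relaxed to any $\lambda=\omega(\log n)$.

For sparser inputs with $d\ge7\log n$, the paper~\cite{BCM24} gives a connected
subgraph with $n+o(n)$ edges, using $O(d\polylog n)$ probes and with no stretch
bound. We obtain the asymptotically optimal stretch, although with failure
probability $o(1)$ in place of $1/n$.

\begin{restatable}{theorem}{Sparse}\label{thm:sparse}
Let $d=np\to\infty$ with $d=n^{o(1)}$. There is an LCA with probe cap
$\polylog n$ that, with probability $1-o(1)$, gives access to a spanner with
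$n+o(n)$ edges and stretch $(2+o(1))\log n/\log d$. If $d\ge\log n$, then whp
every spanner with $O(n)$ edges has stretch at least $(2-o(1))\log n/\log d$.
\end{restatable}

\section{Proof Overviews}

\subsection{Spanners for \ER{} Graphs}
As in~\cite{BCM24}, we connect a set of centers and attach every other vertex to
a center by one edge. We choose the centers at random, as in~\cite{BS07,PRVY19},
so a vertex finds one near the start of its list. The main change is in how
centers are connected. Keeping all edges among them forces their density below
$1/\sqrt d$. We instead keep the edges between the centers and a second set of
\emph{connectors}. Only the product of the two densities must be below $1/d$,
and every two steps still expand by about $d$.

At critical $\delta$, the analogous construction for stretch $2k+1$ has too few
paths by a logarithmic factor. We recover this factor by routing through
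vertices that are adjacent to unusually many centers.

\subsection{Stretch Lower Bounds}
A sparse spanner of $G$ must bring almost all pairs of vertices close together.
We show that a subgraph with $O(n)$ edges has only
$\tO(nd^{\lfloor\ell/2\rfloor})$ walks of length $\ell$, which settles
non-critical $\delta$. For critical $\delta$ we cannot afford logarithmic
losses. There we split a connected subgraph with $n+o(n)$ edges into a tree and
a graph of spectral radius $o(\sqrt d)$. The second part contributes few walks,
and a tree is too deep. The discrepancy estimate and dyadic decomposition that
we use follow Kahn and Szemer\'edi~\cite{FKS89} and Feige and Ofek~\cite{FO05}.

\subsection{Probe Lower Bounds}
Suppose that the cap is $t$, and call a vertex heavy if its degree in $H$ is
much larger than $t$. Heavy vertices are rare, so a query about an edge from $u$
to a heavy vertex is unlikely to see another such edge. The algorithm therefore
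cannot coordinate its decisions on these edges, and Harris's inequality shows
that it rejects all of them with constant probability. To make this precise, we
resample the edges at a few random vertices while preserving all degrees.
(Degree-preserving switchings appear in other LCA lower bounds,
e.g.~\cite{ABGS25}.) The walk count then shows that vertices without heavy
neighbors are too far from each other.

\section{Preliminaries}

\paragraph{Access Model.}
We use the probes of~\cite{BCM24} on the vertex set $V=[n]$. The probe
\texttt{Exists}$(u,v)$ tests adjacency, \texttt{Deg}$(v)$ returns a degree, and
\texttt{Nbr}$(v,i)$ returns entry $i$ of the list of $v$, or $\bot$ if there is
none. The order of the lists may depend on $G$ but not on the tape. Our
algorithms first check that the queried pair is an edge. They read a uniformly
random ordering of $V$ from the tape, and we call the position of a vertex in it
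its \textbf{rank}.

\paragraph{Notation.}
Logarithms are natural. Implicit constants may depend on $\delta$ and on a fixed
stretch, and a tilde hides powers of $\log n$. \emph{Whp} means with probability
$1-O(n^{-3})$ over $G$ and the tape; by Markov's inequality this meets the
requirement of~\cite{BCM24}. We write $\Gamma(v)$ for the neighborhood of $v$ in
$G$, and $e(S,T)$ for the number of pairs $(u,v)\in S\times T$ adjacent in $G$.
The adjacency matrix of $H$ is $\bA_H$.

\paragraph{Random Graphs.}
We use Chernoff bounds freely, including
$\Pr[X\ge x]\le(e\E X/x)^x$ for binomial $X$. Whp all degrees are at most $8d$
if $d\ge\log n$, and lie in $[d/2,2d]$ if $d\ge\log^2n$.

\begin{lemma}\label{lem:layers}
Fix $\ell\ge1$. Let $S_0,\dots,S_\ell\subseteq V$ be fixed sets with
$S_0\cap S_\ell=\emptyset$. Suppose that $p|S_i|=\omega(\log n)$ for $0<i<\ell$
and that $p^\ell\prod_{i=0}^\ell|S_i|=\omega(\log n)$. With probability
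$1-n^{-\omega(1)}$, $G$ has a path $v_0\dots v_\ell$ with $v_i\in S_i$ for all
$i$.
\end{lemma}
\begin{proof}
Going through the sets in increasing order of size, we can pick pairwise
disjoint subsets of sizes $\lceil|S_i|/(2\ell+2)\rceil$. So assume that the sets
are disjoint. Let $N_0=S_0$, and let $N_i$ consist of the vertices of $S_i$ with
a neighbor in $N_{i-1}$. For $0<i<\ell$, given a nonempty $N_{i-1}$, the
variable $|N_i|$ is binomial with mean at least
$\frac12|S_i|\min\{1,p|N_{i-1}|\}=\omega(\log n)$. It is at least half its mean
with probability $1-n^{-\omega(1)}$. By induction,
$|N_i|=\Omega(\min\{|S_i|,\,p^i\prod_{j\le i}|S_j|\})$. Hence
$p|N_{\ell-1}||S_\ell|=\omega(\log n)$, and an edge joins $N_{\ell-1}$ to
$S_\ell$ with probability $1-n^{-\omega(1)}$.
\end{proof}

\begin{lemma}\label{lem:disc}
There is an absolute constant $K\ge1$ such that for every $d>0$, whp all
nonempty $S,T\subseteq V$ with $|S|\le|T|$ satisfy
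\[
e(S,T)\le K\Bigl(p|S||T|+|T|\log\bigl(2+d|S|/|T|\bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
Put $t=|T|$, $\sigma=p|S|$, $\rho=d|S|/t$ and $c=e^2\sigma+30\log(2+\rho)$. Note
that $\sigma/\rho=t/n$ and $c\ge\max\{e,12+6\log\rho\}$. The number of edges
between $S$ and $T$ is at least $e(S,T)/2$, and it is binomial with mean at most
$\sigma t$. It exceeds $ct$ with probability at most $(e\sigma/c)^{ct}$, and
\[
(e\sigma/c)^c\le\sigma^6e^{-(c-6)}\le(\sigma/e\rho)^6=(t/en)^6 .
\]
For each $t$ there are at most $(en/t)^{2t}$ pairs $(S,T)$. The total failure
probability is at most $\sum_t(t/en)^{4t}=O(n^{-4})$.
\end{proof}

\section{Spanners for \ER{} Graphs}

\subsection{Centers and Connectors}

The construction has a parameter $\tau$ with $\log^3n\le\tau\le d/\log^2n$. Let
$A$ be the $\lceil n/\tau\rceil$ vertices of lowest rank, the \textbf{centers}.
Let $B$ be the $\lceil\tau/(p\log n)\rceil$ vertices of lowest rank, the
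\textbf{connectors}. The subgraph $H_\tau$ consists of:
\begin{enumerate}
\item every edge with one endpoint in $A$ and the other in $B$;
\item for each $u\notin A$, the edge to the first center among the first
$\lceil5\tau\log n\rceil$ entries of its list, if there is one.
\end{enumerate}

\begin{lemma}\label{lem:construction}
For any $d$ and $\tau$ as above, whp $H_\tau$ has $n+O(n/\log n)$ edges and
every $u\notin A$ keeps an edge to $A$. It has an LCA with probe complexity
$O(1)$ and probe cap $O(\tau\log n)$.

Moreover, fix $i\ge1$ and $a\in\{1,2\}$. Suppose that
$\tau^ad^i\ge n\log^{i+3}n$, and that $\tau^2\le d$ if $a=2$. Then whp $H_\tau$
has diameter at most $2i+1+a$.
\end{lemma}
\begin{proof}
\textbf{Sparsity.} Rule 2 keeps at most $n$ edges. Given the ranks, the number
kept by rule 1 is binomial with mean at most $p|A||B|=O(n/\log n)$.

\textbf{Diameter.} Whp every list has at least $d/2\ge\lceil5\tau\log n\rceil$
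entries. The ranks are independent of the lists, so the prefix scanned by a
given vertex misses $A$ with probability at most $n^{-5}$. Thus every non-center
keeps an edge to a center.

Now fix the ranks and two centers $x\ne y$. Apply Lemma~\ref{lem:layers} with
$\ell=2i-1+a$, $S_0=\{x\}$ and $S_\ell=\{y\}$. The interior sets are
$B,A,B,\dots,A,B$ ($2i-1$ sets), followed by one more copy of $B$ if $a=2$. In
the latter case $\tau^2\le d$ gives $B\subseteq A$, so in both cases rule 1
keeps the whole path. Both $p|A|$ and $p|B|$ are at least $\log^2n$, and
\[
p^\ell\prod_j|S_j|=p\,(p|A|\cdot p|B|)^{i-1}(p|B|)^a
\ge\frac{\tau^ad^i}{n\log^{i-1+a}n}\ge\log^2n .
\]
By a union bound, whp any two centers are within distance $\ell$. Hence the
diameter is at most $\ell+2$.

\textbf{Local Implementation.} The ranks decide the query unless exactly one
endpoint, say $v$, is a center. In that case we scan the list of the other
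endpoint $u$ as in rule 2, which gives the cap. The event
$\{v\in A,u\notin A\}$ has probability at most $|A|/n$. Given this event, each
new entry is a center with conditional probability at least $(|A|-1)/n$, so the
scan has expected length at most $n/(|A|-1)$. The expected number of probes is
therefore $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}(a)]
Apply Lemma~\ref{lem:construction} with $(i,a,\tau)$ equal to
\[
(k,\,1,\,R\log^{k+3}n),\qquad(k,\,2,\,\sqrt R\log^{k+3}n),\qquad(k+1,\,1,\,\log^3n).
\]
The hypotheses hold because $R\le d\cdot n^{-\Omega(1)}$.
\end{proof}

This also proves Theorem~\ref{thm:main}(a) for non-critical $\delta$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:size}]
Let $\beta=g\lambda_s\log n$. If $\beta\ge d/2$, keep every edge. Otherwise fix
a set $B$ of size $\lceil\beta/p\rceil$ and keep the edges that touch it. In
both cases whp $O(\beta n)$ edges are kept. In the second case, apply
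Lemma~\ref{lem:layers} to any two vertices as above, with $\ell=s$ and $A=V$.
The product in that lemma is at least
$\beta^{\lceil s/2\rceil}d^{\lfloor s/2\rfloor}/n\ge g\log n$, so whp the
diameter is at most $s$.
\end{proof}

\subsection{Critical Densities}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) for critical $\delta$]
Here $d^k=n$ and $k\ge2$. Put
\[
M=4\log\log n,\quad r=\lceil\log^{0.6}n\rceil,\quad\gamma=1/\log\log n,\quad
D=\gamma\sqrt d,\quad q=\Pr\bigl[\Bin(\lceil M/p\rceil,p)\ge r\bigr].
\]
The probability of exactly $r$ successes shows that
$q\ge r^{-r}e^{-3M}=n^{-o(1)}$. Use the ranks to choose disjoint sets $A$ (the
centers), $A'$ and $X_0$, of sizes $\lceil M/p\rceil$, $\lceil\log^2n/p\rceil$
and $\lceil D/(pq)\rceil$. Let $X$ be the set of vertices in $X_0$ with at least
$r$ neighbors in $A$. We keep:
\begin{enumerate}
\item every edge from $X$ to $X\cup A\cup A'$;
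\item for each vertex with a neighbor in $A$, the edge to the first such
neighbor in its list;
\item for each vertex with no neighbor in $A$, all its edges to $A'$.
\end{enumerate}

\textbf{Sparsity.} Whp $|X|=\Theta(D/p)$, and every vertex has
$\Theta(\log^2n)$ neighbors in $A'$ and $O(\log^2n)$ in $A$. The set $X$ does
not depend on the pairs inside $X_0$. So whp rule 1 keeps
$O(p|X|^2+|X|\log^2n)=O(\gamma^2n)$ edges. Rule 2 keeps at most $n$. Whp at most
$|A|+2ne^{-M}=O(n/\log^4n)$ vertices have no neighbor in $A$, so rule 3 keeps
$o(n)$ edges.

\textbf{Diameter.} Fix $h\in A$. The events $x\in X\cap\Gamma(h)$, for
$x\in X_0$, are independent. By symmetry among the centers, each has probability
at least $qr/|A|$. So whp $|X\cap\Gamma(h)|=\Omega(Dr/M)$.

Next fix a vertex $u$ and condition on $\Gamma(u)\cap A'$, which has size
$\Theta(\log^2n)$. Each $x\in X_0\setminus\{u\}$ independently lies in $X$ and
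has a neighbor in $\Gamma(u)\cap A'$ with probability $\Omega(qp\log^2n)$. So
whp there are $\Omega(D\log^2n)$ such $x$.

We have found $O(n)$ subsets of $X$, each of size at least $D\log^{0.55}n$, and
all are determined by the pairs that meet $A\cup A'$. By rules 1--3, every
vertex $u$ is within distance $2$ in $H$ of all members of one of these subsets.
Condition on the pairs that meet $A\cup A'$, and take two of the subsets. If
they are disjoint, apply Lemma~\ref{lem:layers} to them with $\ell=2k-3$ and
with all interior sets equal to $X$. The product in the lemma is
\[
\Omega\bigl(pD^{2k-2}\log^{1.1}n\bigr)=\Omega\bigl(\gamma^{2k-2}\log^{1.1}n\bigr)=\omega(\log n),
\]
since $pd^{k-1}=1$. So whp any two of the subsets are within distance $2k-3$ in
$G[X]$, and $H$ has diameter at most $2k+1$.

\textbf{Local Implementation.} We reject an edge at once unless it meets
$A\cup A'$ or lies inside $X_0$. Otherwise we read the lists of both endpoints,
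which decides all three rules. We give up if a degree exceeds $2d$, so the cap
is $O(d)$. The probability over the tape that we read the lists is
$O((\log^2n+q^{-2})/d)$. The probe complexity is therefore $n^{o(1)}$.
\end{proof}

\subsection{Sparse Inputs}

We use the following known facts. The statements on components are classical
(see~\cite{Bol01}), and the diameter bound follows
from~\cite[Theorem~1.2]{RW10}.

\begin{fact}\label{fct:giant}
Let $D\to\infty$ with $D=N^{o(1)}$. With probability $1-o(1)$, one component of
$G(N,D/N)$ has $(1-o(1))N$ vertices and diameter $(1+o(1))\log N/\log D$, and
all others have $O(\log N)$ vertices. If $D\ge2\log N$, the graph is connected
with probability $1-o(1)$.
\end{fact}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sparse}]
Let $Z$ be the $\lceil n/(\sqrt d\log d)\rceil$ vertices of lowest rank, and let
$D=p|Z|$. We keep all of $G[Z]$, which has $o(n)$ edges. By
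Fact~\ref{fct:giant}, its largest component has diameter
$L=(2+o(1))\log n/\log d$, and $L\to\infty$.

Suppose that $d\ge\log^6n$. We also keep $H_\tau$ with $\tau=\log^3n$. Then
$G[Z]$ is connected, $B\subseteq Z$, and whp every center has a neighbor in $B$.
So the diameter is at most $L+4$. Lemma~\ref{lem:construction} bounds the size
and the cap.

Now suppose that $d<\log^6n$. Let $Z^*$ be the union of the components of $G[Z]$
with at least $\log^2n$ vertices. With probability $1-o(1)$ this is a single
component with more than $|Z|/2$ vertices. A vertex with a neighbor in $Z^*$
keeps the edge to the first such neighbor. Every other vertex keeps all its
edges, as in~\cite{BS07}. Both endpoints of a discarded edge keep an edge to
$Z^*$, so the stretch is at most $L+2$.

If $v$ has no neighbor in $Z^*$, then $G[Z\setminus\{v\}]$ has a component of
size greater than $|Z|/2$ with no edge to $v$. This event has probability at
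most $e^{-D/2}$, and given it, $v$ has expected degree at most $d$. Since
$nde^{-D/2}=o(n)$, Markov's inequality shows that such vertices keep $o(n)$
edges with probability $1-o(1)$.

Finally, whp all degrees are below $\log^7n$, and we give up on seeing a larger
one. Membership in $Z^*$ is decided by reading at most $\lceil\log^2n\rceil$
lists. So each query takes $\polylog n$ probes.
\end{proof}

\section{Stretch Lower Bounds}

\subsection{Counting Walks}

In this subsection the lemmas need only $d\ge\log n$.

\begin{lemma}\label{lem:cover}
Whp the following holds for all $\lambda\ge1$ and $s\ge1$. In every $s$-spanner
$H$ of $G$ with at most $\lambda n$ edges, at most $3\lambda n^2\log d/d$
unordered pairs of vertices are at distance greater than $s$.
\end{lemma}
\begin{proof}
Fix integers $m\ge n$ and $s\le n$. Consider a graph $H$ on $V$ with $j\le m$
edges and more than $3m\log d/p$ pairs at distance greater than $s$. It is an
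$s$-spanner of $G$ only if its edges are present and those pairs are absent.
This has probability at most $p^jd^{-3m}$. The sum over all such $H$ is at most
\[
d^{-3m}\sum_{j\le m}\frac{(nd/2)^j}{j!}\le d^{-2m}e^{n/2}\le e^{-m}.
\]
Now sum over $m$ and $s$.
\end{proof}

\begin{lemma}\label{lem:walks}
Whp the following holds for all $1\le\lambda\le d$ and $\ell\ge0$. Every
$H\subseteq G$ with at most $\lambda n$ edges has at most
$(K'\log d)^\ell\,n\,\lambda^{\lceil\ell/2\rceil}d^{\lfloor\ell/2\rfloor}$ walks
of length $\ell$, where $K'$ is an absolute constant.
\end{lemma}
\begin{proof}
Assume that Lemma~\ref{lem:disc} holds and that all degrees are at most $8d$.
For $i\ge0$ define
\[
n_i=n(\lambda/d)^i,\qquad\cK_i=\{f\in[0,1]^V:\|f\|_1\le n_i\}.
\]
Let $L_0=2K\log(2+d)$ and $L=8L_0$. We claim that
\begin{equation}\label{eq:step}
\bA_H\cK_0\subseteq Ld\,\cK_1,\qquad
\bA_H\cK_i\subseteq L\lambda\,\cK_{i-1}+Ld\,\cK_{i+1}\quad(i\ge1).
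\end{equation}
For $f\in\cK_0$, the vector $\bA_Hf$ has entries at most $8d$ and sum at most
$2\lambda n=2dn_1$. This gives the first inclusion.

For the second, by convexity we may take $f$ to be an extreme point of $\cK_i$.
Such an $f$ equals $1$ on a set $S$ with $|S|\le n_i$, and has at most one other
nonzero entry. Let $T$ be the set of vertices with more than $L_0\lambda$
neighbors in $S$. Since $p|S|\le pn_1=\lambda$, Lemma~\ref{lem:disc} gives
$e(S,T')\le L_0\lambda|S|$ for every $T'$ of size $|S|$. It follows that
$|T|\le|S|$, and hence that $e(S,T)\le L_0\lambda|S|$.

The restriction of $\bA_Hf$ to $T$ has entries at most $8d$ and sum at most
$2e(S,T)\le2L_0\lambda n_i=2L_0dn_{i+1}$. So it lies in $Ld\,\cK_{i+1}$. The
restriction to $V\setminus T$ has entries at most $L_0\lambda+1$ and sum at most
$8dn_i=8\lambda n_{i-1}$. So it lies in $L\lambda\,\cK_{i-1}$. This
proves~\eqref{eq:step}.

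Start from $\one\in\cK_0$ and apply~\eqref{eq:step} $\ell$ times. This writes
$\bA_H^\ell\one$ as a sum of at most $2^\ell$ vectors. Each lies in
$L^\ell d^{(\ell+i)/2}\lambda^{(\ell-i)/2}\cK_i$ for some $i\ge0$ with
$i\equiv\ell\pmod2$, and so has $\ell_1$-norm at most
$L^\ell n\,d^{(\ell-i)/2}\lambda^{(\ell+i)/2}$. As $\lambda\le d$, this is
largest for the least such $i$. The number of walks is
$\|\bA_H^\ell\one\|_1$.
\end{proof}

\begin{corollary}\label{cor:count}
Whp, if $G$ has an $s$-spanner with at most $\lambda n$ edges, where
$1\le\lambda\le d/(20\log d)$, then
\[
(s+1)(K'\log d)^s\lambda^{\lceil s/2\rceil}d^{\lfloor s/2\rfloor}\ge n/2 .
\]
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:cover}, at least $n^2/2$ ordered pairs are joined by a walk of
length at most $s$. Now apply Lemma~\ref{lem:walks}.
\end{proof}

Three of our lower bounds follow at once. For fixed $s$, solving for $\lambda$
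gives the lower bound in Theorem~\ref{thm:size}; when $\lambda_s=1$ we use only
that a spanner is connected. For $\lambda=O(1)$, taking logarithms gives
$s\ge(2-o(1))\log n/\log d$, which completes Theorem~\ref{thm:sparse}. Finally,
$\lambda=2$ and $s=2k+1$ force $R\le\polylog n$. This proves
Theorem~\ref{thm:main}(b) for non-critical $\delta$.

\subsection{Critical Densities}

We return to $d=n^\delta$. We need two structural lemmas.

\begin{lemma}\label{lem:spectral}
Whp the following holds for all $0<\eta\le1$. Every $F\subseteq G$ with at most
$\eta n$ edges and maximum degree at most $\eta d$ has
$\|\bA_F\|=O(\eta^{1/3}\sqrt d)$, with an absolute implicit constant.
\end{lemma}
\begin{proof}
Let $x\ge0$ be a unit eigenvector for the largest eigenvalue, and number the
vertices so that $x_1\ge\dots\ge x_n$. For $2^i\le n$, let
$S_i=[2^i,2^{i+1})\cap[n]$ and $y_i=2^{i/2}x_{2^i}$. By monotonicity,
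$\sum_iy_i^2\le2$. Put $M_{ij}=2^{-(i+j)/2}e_F(S_i,S_j)$, where $e_F$ counts
pairs adjacent in $F$. Since $M$ is symmetric and nonnegative,
\[
\|\bA_F\|=x^{\top}\bA_Fx\le\sum_{i,j}y_iy_jM_{ij}\le2\max_i\sum_jM_{ij}.
\]
Write $a=2^{(i+j)/2}$ and $\rho=d\,2^{-|i-j|}$. We bound $e_F(S_i,S_j)$ in three
ways: by $2\eta n$, by $\eta d\,2^{\min(i,j)}$, and by Lemma~\ref{lem:disc}
applied to supersets of sizes $2^i$ and $2^j$. Together these give
\[
M_{ij}\le\min\Bigl\{\frac{2\eta n}{a},\,Kpa\Bigr\}
+\sqrt d\,\min\Bigl\{\eta\sqrt\rho,\,\frac{K\log(2+\rho)}{\sqrt\rho}\Bigr\}.
\]
Fix $i$ and vary $j$. Then $a$ runs through a geometric progression, so the
first terms sum to $O(\sqrt{\eta d})$. Also $\rho$ takes each value in a
geometric progression at most twice. Splitting at $\rho=1/\eta$, the second
terms sum to $O(\sqrt{\eta d}\log(2/\eta))$.
\end{proof}

\begin{lemma}\label{lem:forest}
For every $\eta>0$ there is $\theta\in(0,1/10)$ such that whp the following
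holds. For every $S$ with $|S|\le\theta/p$, some forest in $G$ contains all but
at most $\eta d$ of the edges at each vertex of $S$.
\end{lemma}
\begin{proof}
Let $S$ be nonempty, and let $Z$ be the set of vertices outside $S$ with at
least two neighbors in $S$. Then $|Z|$ is binomial with mean at most
$n(p|S|)^2\le\theta d|S|$. It exceeds $8\theta d|S|$ with probability at most
$e^{-8\theta d|S|}$, so whp this happens for no $S$. Thus $S\cup Z$ lies in a
set $T$ of size $\lceil9\theta d|S|\rceil$. For small $\theta$,
Lemma~\ref{lem:disc} gives
\[
e(S,S\cup Z)\le10K\theta d|S|\bigl(\theta+\log(2+1/\theta)\bigr)\le\eta d|S| .
\]
So some $v\in S$ has at most $\eta d$ neighbors in $S\cup Z$.

By induction, take a forest for $S\setminus\{v\}$ all of whose edges touch
$S\setminus\{v\}$. The neighbors of $v$ outside $S\cup Z$ are isolated in it.
Joining them to $v$ gives a forest for $S$.
\end{proof}

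\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for critical $\delta$]
Here $d^k=n$. We first show that whp, for every $z$, at least $c_kn$ vertices
are at distance greater than $k$ from $z$ in $G$, where $c_k=e^{-2^k}/4$. Expose
the ball of radius $k-1$ around $z$ by breadth-first search. Whp it has $o(n)$
vertices, and its last layer has at most $(2d)^{k-1}=2^{k-1}/p$. Each remaining
vertex independently has no neighbor in that layer with probability at least
$e^{-2^k}$. The claim follows by a Chernoff bound.

Let $\eta>0$ be a small constant, take $\theta$ from Lemma~\ref{lem:forest}, and
set $\eps=\eta\theta/4$. Suppose that $H$ is a $2k$-spanner with at most
$(1+\eps)n$ edges. Whp $G$ is connected, and then so is $H$.

\textbf{Decomposition.} Let $H_2$ be the $2$-core of $H$. Deleting a leaf
removes one vertex and one edge, so
$\sum_{v\in H_2}(\deg_{H_2}(v)-2)\le2\eps n$. Hence the set $S$ of vertices with
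degree above $\eta d$ in $H_2$ has size at most
$2\eps n/(\eta d-2)\le\theta/p$. Intersect the forest of Lemma~\ref{lem:forest}
with $H$, and extend the result to a spanning tree $T$ of $H$. Let
$F=H\setminus T$. Every edge of $F$ lies on a cycle of $H$, so $F\subseteq H_2$.
Therefore $F$ has maximum degree at most $\eta d$, and it has at most
$\eps n+1\le\eta n$ edges.

\textbf{Walks through $F$.} Lemma~\ref{lem:spectral} gives
$\|\bA_F\|=O(\eta^{1/3}\sqrt d)$. Write $\bA_T=P+P^\top$, where $P$ is the
child-to-parent matrix for some root. Then $P^\top P$ is diagonal with entries
at most $2d$, so $\|\bA_T\|\le2\sqrt{2d}$ and $\|\bA_H\|=O(\sqrt d)$. The number
of walks in $H$ of length at most $2k$ that use an edge of $F$ is thus at most
\[
\sum_{\ell=1}^{2k}\ell\,n\,\|\bA_F\|\,\|\bA_H\|^{\ell-1}
=O(\eta^{1/3}nd^k)=O(\eta^{1/3}n^2).
\]

\textbf{Distances in $T$.} Choose $z$ so that every component of $T-z$ has at
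most $n/2$ vertices. Let $u$ be one of the at least $c_kn$ vertices at distance
greater than $k$ from $z$ in $G$. At least $n/2-o(n)$ vertices $v$ lie in other
components of $T-z$ and are at distance at least $k$ from $z$ in $G$. Each such
pair $u,v$ is at distance at least $2k+1$ in $T$.

For small enough $\eta$, it follows that $\Omega(n^2)$ pairs are at distance
greater than $2k$ in $H$. This contradicts Lemma~\ref{lem:cover}.
\end{proof}

\section{Probe Lower Bounds}

\subsection{A Lemma on Random Injections}

Harris's inequality~\cite{Har60} states that, under a product measure on the
subsets of a finite set, decreasing events $E_j$ satisfy
$\Pr[\bigcap_jE_j]\ge\prod_j\Pr[E_j]$. We need a consequence for injections.

Let $x:I\to W$ be a uniformly random injection, let $C\subseteq W$, and let
$b\ge1$. A \textbf{pattern} is a satisfiable conjunction of at most $b$
conditions of the form ``$x(i)=w$'' or ``$w\notin x(I)$'', at least one of which
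is ``$x(i)=h$'' with $h\in C$.

\begin{lemma}\label{lem:inj}
Suppose that $|I|,|C|\le|W|/(8b)$. If the probabilities of the patterns in a
finite list sum to $\mu$, then with probability at least $e^{-4\mu}$ none of
them holds.
\end{lemma}
\begin{proof}
We may assume that $I\ne\emptyset$. Put $q=1/(|W|-|C|-|I|)\le1/2$ and
$M=\{(i,x(i)):x(i)\in C\}$. We can generate $x$ from $M$ and an independent
uniform injection $z:I\to W\setminus C$, by using $z$ on the indices that $M$
does not match.

A given matching $M_0\subseteq I\times C$ equals $M$ with probability
proportional to the falling factorial $(|W|-|C|)_{|I|-|M_0|}$. Adding a pair to
$M_0$ multiplies this probability by at most $q$. So each pair lies in $M$ with
probability at most $q$, whatever the status of the other pairs. Exposing the
pairs one by one, we can couple $M$ with a superset $M'$ that contains each pair
independently with probability $q$, and that is independent of $z$.

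For a pattern $P$, let $P_1$ and $P_2$ be the sets of pairs $(i,w)$ that it
prescribes with $w\in C$ and $w\notin C$, respectively. If $P$ holds, then
$P_1\subseteq M'$ and $P_2\subseteq z$. Since $P_1\ne\emptyset$, Harris's
inequality gives
\[
\Pr[\text{no pattern holds}\mid z]\ge\prod_{P:\,P_2\subseteq z}(1-q^{|P_1|})
\ge\exp\Bigl(-2\sum_{P:\,P_2\subseteq z}q^{|P_1|}\Bigr).
\]
We have $\Pr[P_2\subseteq z]\le q^{|P_2|}$. By Jensen's inequality, no pattern
holds with probability at least $\exp(-2\sum_Pq^{|P_1|+|P_2|})$.

Given the prescribed pairs of $P$, each condition ``$w\notin x(I)$'' fails with
probability at most $|I|/|W|\le1/(8b)$. So
$\Pr[P]\ge\frac78|W|^{-|P_1|-|P_2|}$. Also
$(q|W|)^b\le(1-\frac1{4b})^{-b}\le\frac43$. Hence
$q^{|P_1|+|P_2|}\le2\Pr[P]$, and the lemma follows.
\end{proof}

\subsection{Main Structural Lemma}

Fix a deterministic LCA with probe cap $t$, and let $H$ be its output on $G$
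with uniformly random list orders. Let $\Lambda=e^{c\lambda}$, where $c$ is a
large absolute constant, and let $\tau=\Lambda t$. A vertex is \textbf{heavy} if
its degree in $H$ is at least $\tau$. It is \textbf{stranded} if it has no heavy
neighbor in $H$.

\begin{lemma}\label{lem:stranded}
Let $\lambda\ge1$ and $\tau\le\min\{d,1/p\}$. Let $\cE$ be the event that all
degrees of $G$ lie in $[d/2,2d]$, that $H$ has at most $\lambda n$ edges, and
that fewer than $n/\Lambda$ vertices are stranded. Then $\Pr[\cE]\le1/4$.
\end{lemma}
\begin{proof}
For an edge $e$, let $\tr(e)$ be the set of vertices that occur in the query
$e$, in its probes, or in their answers. Then $|\tr(e)|\le4t$. For
$S\subseteq V$, let $H_S$ consist of the edges of $H$ whose traces avoid $S$.

Put $m=\lceil\Lambda^{1/4}\rceil$ and $N=256mt$. Note that $N\le n/2$ and
$Nt/n\le Np\le256m/\Lambda$. Choose distinct vertices $u_1,\dots,u_N$ uniformly
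at random, independently of the input, and let $U$ be the set of them.

\paragraph{Step 1: Resampling.}
Let $W$ be the set of vertices outside $U$ with exactly one neighbor in $U$. A
\emph{slot} is a position in the list of a vertex of $U$ that holds a vertex of
$W$. Blank out all slots, and blank out the entry from $U$ in the list of each
$w\in W$. Let $\cF$ record $u_1,\dots,u_N$ and all the lists after this
operation.

Every bijection from the slots to $W$ fills in the blanks to give a simple graph
with the same degrees and the same $\cF$. The probability of a graph with
ordered lists depends only on its degrees. So given $\cF$, the true bijection
$x$ is uniform.

A query whose trace avoids $U$ reads no blank. Hence $\cF$ determines $H_U$, and
also the set
\[
C=\{h\in W:\deg_{H_U}(h)\ge\tau/2\}.
\]
Let $\cB$ be the event, determined by $\cF$, that all degrees are at most $2d$,
$H_U$ has at most $\lambda n$ edges, $|W|\ge Nd/4$, and $|C|\le2md$. For
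$j\le m$, let $X_j$ count the $h\in C$ for which $e=u_jh$ is in $H$ and
$\tr(e)\cap U=\{u_j\}$. Let $\cB^*$ be the event that $\cB$ holds and
$X_1,\dots,X_m\ge1$. We will show that $\Pr[\cB^*\mid\cE]\ge0.9$ and
$\Pr[\cB^*]\le0.2$, which proves the lemma.

\paragraph{Step 2: $\cE$ makes $\cB^*$ likely.}
Fix an input in $\cE$, so that only $U$ is random. Given $u_j$, any other vertex
lies in $U$ with probability at most $N/n$.

The lists of $U$ have between $Nd/2$ and $2Nd$ entries in total. An entry $w$ in
the list of $u_j$ is outside $W$ only if another vertex of $U$ lies in
$\Gamma(w)\cup\{w\}$, which has probability $O(Np)$. By Markov's inequality,
$\Pr[|W|<Nd/4]=O(Np)$. At most $4\lambda n/\tau$ vertices have degree at least
$\tau/2$ in $H$, and each lies in $W$ with probability at most $2Np$. So
$\E|C|\le8\lambda Nd/\tau$, and $\Pr[|C|>2md]=O(\lambda/\Lambda)$.

Fix $j\le m$. The vertex $u_j$ is stranded with probability less than
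$1/\Lambda$. Otherwise it has a heavy neighbor $h$ in $H$. This $h$ is counted
by $X_j$ unless one of the following occurs:
\begin{enumerate}
\item[(i)] $\tr(u_jh)$ contains another vertex of $U$;
\item[(ii)] $h$ has another neighbor in $U$;
\item[(iii)] more than half of the edges of $H$ at $h$ have traces that meet $U$.
\end{enumerate}
The expected number of heavy neighbors of $u_j$ of type (i) is at most
$2\lambda\cdot4tN/n$, and of type (ii) at most $2\lambda\cdot2Np$. For type
(iii), Markov's inequality bounds the expected number by
\[
\frac1n\sum_{h\text{ heavy}}\ \sum_{u:\,uh\in H}\ \frac2{\deg_H(h)}
\sum_{f\in H,\,f\ni h}\Bigl(\one[u\in\tr(f)]+\frac{4tN}n\Bigr)
\le\frac1n\sum_{h\text{ heavy}}\Bigl(8t+\frac{8tN}n\deg_H(h)\Bigr).
\]
There are at most $2\lambda n/\tau$ heavy vertices, so this is at most
$16\lambda(1/\Lambda+Nt/n)$. Summing all these bounds over $j\le m$, the event
$\cB^*$ fails with probability $O(\lambda m^2/\Lambda)=O(\lambda\Lambda^{-1/2})$.
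This is below $0.1$ for large $c$.

\paragraph{Step 3: $\cB^*$ is unlikely.}
Let $\cF_j$ record $\cF$ and the contents of the slots of $u_1,\dots,u_{j-1}$,
and let $\mu_j=\E[X_j\mid\cF_j]$. Condition on a value of $\cF_j$ for which
$\cB$ holds. On the set $I$ of slots of $u_j$, the map $x$ is a uniform
injection into the set $W'$ of unused vertices of $W$. We have
$|W'|\ge Nd/4-2dm\ge Nd/8$. Therefore $|I|,|C|\le2md\le|W'|/(16t)$.

To decide whether $h\in C\cap W'$ is counted by $X_j$, first ask which slot of
$I$, if any, holds $h$. If one does, simulate the query $u_jh$, and stop if a
vertex of $U\setminus\{u_j\}$ would enter the trace. Each probe is either
determined by $\cF_j$ or settled by one question. That question is ``what is
$x(i)$?'' for some $i\in I$, or ``which slot of $I$, if any, holds $w$?'' for
some $w\in W'$. In particular, the blank in the list of $w\in W'$ is $u_j$ if
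$w\in x(I)$, and is another vertex of $U$ otherwise.

So $X_j$ is determined by $\cF_{j+1}$, and the event that $h$ is counted is a
disjoint union of patterns with $b=2t$. The probabilities of all these patterns,
over all $h$, sum to $\mu_j$. Lemma~\ref{lem:inj} gives
\begin{equation}\label{eq:zero}
\Pr[X_j=0\mid\cF_j]\ge e^{-4\mu_j}\qquad\text{on }\cB .
\end{equation}

We next show that $\E[\mu_j\one_\cB]=\E[X_j\one_\cB]\le8\lambda$. Fix an input
with degrees at most $2d$, fix all $u_i$ with $i\ne j$, and let
$F=H_{U\setminus\{u_j\}}$. Then $X_j\le\deg_F(u_j)$, and $u_j$ is uniform on at
least $n/2$ vertices. If $F$ has at most $2\lambda n$ edges, the bound follows.
Otherwise $\cB$ requires $u_j$ to lie in the traces of more than half of the
edges of $F$. At most $8t$ vertices do so. In this case the expectation is at
most $2d\cdot16t/n\le32/\Lambda\le8\lambda$.

By Markov's inequality, the probability that $\cB$ holds and
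$\sum_{j\le m}\mu_j>80\lambda m$ is at most $0.1$. If instead
$\sum_{j\le m}\mu_j\le80\lambda m$, then
$\sum_{j\le m}e^{-4\mu_j}\ge me^{-320\lambda}$ by convexity.
Using~\eqref{eq:zero} and $(1-y)e^y\le1$ for $j=m,\dots,1$ in turn, we get
\[
\E\Bigl[\one_\cB\prod_{j\le m}\one[X_j\ge1]\exp\bigl(e^{-4\mu_j}\bigr)\Bigr]\le1 .
\]
Hence $\Pr[\cB^*]\le0.1+\exp(-me^{-320\lambda})$. This is at most $0.2$ for
large $c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cap}(b)}

\begin{proof}
Write $s=2i+1+a$, where $(i,a)$ is $(k,1)$, $(k,2)$ or $(k-1,2)$ in the three
cases. Let $Q=n/d^i$. In each case $Q\le\min\{d,1/p\}$, and we must show that
$t\ge e^{-O(\lambda)}\tOm(Q^{1/a})$. We may therefore assume that
$\tau=\Lambda t\le\min\{d,1/p\}$.

Fix a tape on which the LCA succeeds with probability at least $1/2$. By
Lemma~\ref{lem:stranded}, there is an input for which Lemmas~\ref{lem:cover}
and~\ref{lem:walks} hold, $H$ is an $s$-spanner with at most $\lambda n$ edges,
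and at least $n/\Lambda$ vertices are stranded. Since $\Lambda=n^{o(1)}$,
Lemma~\ref{lem:cover} shows that at least $n^2/(3\Lambda^2)$ pairs of stranded
vertices are joined in $H$ by paths of length at most $s$.

At most $\lambda n$ of these paths are single edges. From each other path,
delete one end if $a=1$ and both ends if $a=2$. What remains is a walk of length
at most $2i+1$, and by Lemma~\ref{lem:walks} there are $\tO(nd^i)$ such walks. A
neighbor of a stranded vertex has degree less than $\tau$ in $H$, so each walk
arises from at most $\tau^a$ paths. Therefore
\[
\frac{n^2}{3\Lambda^2}\le(\Lambda t)^a\cdot\tO(nd^i),
\]
which gives $t\ge e^{-O(\lambda)}\tOm(Q^{1/a})$.
\end{proof}

\begin{thebibliography}{ABGS25}

\bibitem[ABGS25]{ABGS25} A.~Azarmehr, S.~Behnezhad, A.~Ghafari, and M.~Sudan.
Lower bounds for non-adaptive local computation algorithms.
arXiv:2505.00915, 2025.

\bibitem[ACLP23]{ACLP23} R.~Arviv, L.~Chung, R.~Levi, and E.~Pyne.
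Improved local computation algorithms for constructing spanners.
In \emph{APPROX/RANDOM}, 2023.

\bibitem[ARVX12]{ARVX12} N.~Alon, R.~Rubinfeld, S.~Vardi, and N.~Xie.
Space-efficient local computation algorithms. In \emph{SODA}, 2012.

\bibitem[BCM+24]{BCM24} A.~S. Biswas, R.~Cao, C.~Marcussen, E.~Pyne,
R.~Rubinfeld, A.~Shapira, and S.~Tauber.
Beyond worst case local computation algorithms. arXiv:2403.00129.

\bibitem[Bol01]{Bol01} B.~Bollob\'as.
\emph{Random Graphs}, 2nd edition. Cambridge University Press, 2001.

\bibitem[BS07]{BS07} S.~Baswana and S.~Sen.
A simple and linear time randomized algorithm for computing sparse spanners in
weighted graphs. \emph{Random Structures \& Algorithms}, 30(4), 2007.

\bibitem[FKS89]{FKS89} J.~Friedman, J.~Kahn, and E.~Szemer\'edi.
On the second eigenvalue in random regular graphs. In \emph{STOC}, 1989.

\bibitem[FO05]{FO05} U.~Feige and E.~Ofek.
Spectral techniques applied to sparse random graphs.
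\emph{Random Structures \& Algorithms}, 27(2), 2005.

\bibitem[Har60]{Har60} T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proc.\ Cambridge Philos.\ Soc.}, 56, 1960.

\bibitem[LRR20]{LRR20} R.~Levi, D.~Ron, and R.~Rubinfeld.
Local algorithms for sparse spanning graphs. \emph{Algorithmica}, 82, 2020.

\bibitem[PRVY19]{PRVY19} M.~Parter, R.~Rubinfeld, A.~Vakilian, and
A.~Yodpinyanee. Local computation algorithms for spanners. In \emph{ITCS}, 2019.

\bibitem[PW26]{PW26} P.~Peng and Y.~Wang.
Local computation algorithms for (minimum) spanning trees on expander graphs.
arXiv:2602.07394, 2026.

\bibitem[RTVX11]{RTVX11} R.~Rubinfeld, G.~Tamir, S.~Vardi, and N.~Xie.
Fast local computation algorithms. In \emph{ICS}, 2011.

\bibitem[RW10]{RW10} O.~Riordan and N.~Wormald.
The diameter of sparse random graphs.
\emph{Combinatorics, Probability and Computing}, 19:835--926, 2010.

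\end{thebibliography}
\end{document}
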